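\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\chf}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\numberwithin{equation}{section}

\begin{document}

\title[The planar $\phi$-covariogram problem]
{Every planar convex body is determined by its $\phi$-covariogram}
\author{Claude}
\date{Autonomous unpublished manuscript}

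\begin{abstract}
The $\phi$-covariogram of a convex body $K$ is the function
$x\mapsto\phi(K\cap(K+x))$, where $\phi$ is a valuation. Averkov and Bianchi
asked whether it determines $K$ up to translations and point reflections. In
the plane they proved this for centrally symmetric bodies and, under
restrictions on $\phi$, for polygons.

We prove it for all planar convex bodies and all continuous, translation
invariant valuations that vanish on points and are positive on convex bodies.
These include the perimeter and the width in a given direction. The valuation
need not be even or monotone, and it need not be known. The proof shows that
the ordinary covariogram solves a Hamilton--Jacobi equation whose Hamiltonian
can be read off the $\phi$-covariogram. We also treat centrally symmetric
bodies in every dimension and give an application to random chords.
\end{abstract}

\maketitle

\section{Introduction}

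For a convex body $K$ in $\R^n$ and a vector $x$ put $K_x:=K\cap(K+x)$. The
\emph{covariogram} of $K$ is
\[
 g_K(x):=\vol(K_x).
\]
Knowing it amounts to knowing the distribution of the chord lengths of $K$ in
each direction, or the modulus of the Fourier transform of $\chf_K$; see the
survey \cite{Bi23}. With a valuation $\phi$ in place of the volume one obtains
the \emph{$\phi$-covariogram}
\[
 g_{K,\phi}(x):=\phi(K_x).
\]
Averkov and Bianchi \cite{AB15} introduced this function, extending a
definition of Nagel for quermassintegrals. They studied it mainly for the
class $\Phi^2$ of even, monotone, translation invariant valuations in the
plane that vanish on singletons. This class contains the area, the perimeter
with respect to any seminorm, and the width in a fixed direction. They posed
the following problem, which Gruber had suggested for the Euclidean perimeter.
(All reflections are reflections in a point.)
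\smallskip

\textbf{The $\phi$-covariogram problem.} \emph{If two convex bodies have the
same $\phi$-covariogram, must one be a translation or a reflection of the
other?}
\smallskip

We solve the problem in the plane, for a larger class of valuations. Let
$\Phi^2_+$ be the class of continuous, translation invariant valuations in the
plane that vanish on singletons and are positive on convex bodies. It contains
$\Phi^2\setminus\{0\}$; see Section~\ref{sec:back}.

\begin{theorem}\label{thm:main}
Let $\phi,\psi\in\Phi^2_+$ and let $K,L$ be planar convex bodies with
$g_{K,\phi}=g_{L,\psi}$. Then $L$ is a translation or a reflection of $K$.
\end{theorem}

Apart from the case of the area, the best earlier results known to us are
\cite[Theorems~1.1--1.3]{AB15}. They assume
$\phi=\psi\in\Phi^2\setminus\{0\}$, and they require either that $K$ be
centrally symmetric, or that $K$ be a polygon and $\phi$ be strictly monotone
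or a width. The first three open questions in \cite[Section~7]{AB15} ask which
$\phi\in\Phi^2$ are admissible for polygons, whether polygons can be replaced
by arbitrary convex bodies, and whether $\phi$ has to be known.
Theorem~\ref{thm:main} answers these three questions.

Each $\phi\in\Phi^2_+$ has the form $\phi=\phi_1+\alpha\vol$, with $\phi_1$
homogeneous of degree one. We call $\alpha$ the \emph{area coefficient} of
$\phi$. What we actually prove is the following reduction.

\begin{theorem}\label{thm:red}
Under the assumptions of Theorem~\ref{thm:main}, the valuations $\phi$ and
$\psi$ have the same area coefficient, and $g_K=g_L$.
\end{theorem}

Theorem~\ref{thm:main} follows from this and from the solution of Matheron's
problem: \emph{two planar convex bodies with the same covariogram are
translations or reflections of each other} \cite[Theorem~1.1]{AB09}. That
theorem was proved by Nagel \cite{Na93} for polygons, by Bianchi, Segala and
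Vol\v{c}i\v{c} \cite{BSV} for $C^2_+$ bodies, and by Bianchi \cite{Bi05} and
Averkov and Bianchi \cite{AB09} in general. We use it and do not reprove it.
Its analogue in $\R^3$ is the subject of a recent preprint of Liu, Lu, Sun and
Yang \cite{LLSY}, and it fails for $n\ge4$ \cite{Bi05}.

For valuations of degree one the positivity assumption is the weakest
possible, up to a change of sign.

\begin{theorem}\label{thm:sharp}
Let $\phi$ be a continuous, translation invariant valuation in the plane,
homogeneous of degree one. If neither $\phi$ nor $-\phi$ belongs to
$\Phi^2_+$, then $g_{K,\phi}=g_{2K,\phi}$ for some planar convex body $K$.
\end{theorem}

The restriction to the plane cannot be dropped either: for $n\ge3$ the
width-covariogram fails to determine even some centrally symmetric polytopes
\cite[Theorem~1.4]{AB15}. The fourth question in \cite[Section~7]{AB15} asks
about centrally symmetric bodies and quermassintegrals, where the cases of the
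volume and the surface area are known. A short independent argument covers all
the intrinsic volumes $V_j$, including the mean width.

\begin{theorem}\label{thm:sym}
Let $1\le j\le n$ and let $K,L$ be convex bodies in $\R^n$ with
$g_{K,V_j}=g_{L,V_j}$. If $K$ is centrally symmetric, then $L$ is a
translation of $K$.
\end{theorem}

In stochastic geometry, Theorem~\ref{thm:main} removes the restrictions on $K$
and on the seminorm from \cite[Theorem~1.5(II)]{AB15}.

\begin{corollary}\label{cor:random}
Choose a random point on the boundary of a planar convex body $K$, uniformly
with respect to length in a nonzero seminorm. The distributions, for all
$u\in\Sph$, of the length of the chord of $K$ through this point and parallel
to $u$ determine $K$ up to translations and reflections. The seminorm need not
be known.
\end{corollary}

The idea behind Theorem~\ref{thm:red} is easiest to see for the perimeter. A
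parallelogram with sides $x$ and $y$ inscribed in $K$ divides $\bd K$ into
four arcs. Two of them form the boundary of $K_x$ and the other two form the
boundary of $K_y$, so the perimeters of $K_x$ and $K_y$ add up to that of $K$.
On the other hand, Matheron \cite{Ma86} observed that $\nabla g_K(x)=\cR y$,
where $\cR$ is the counterclockwise rotation by a right angle. For general
$\phi$, and with $g=g_{K,\phi}$, the same reasoning gives
\begin{equation}\label{eq:HJ}
 g(x)+g\bigl(\cR\nabla g_K(x)\bigr)-\alpha\ip{x}{\nabla g_K(x)}=g(o)
\end{equation}
almost everywhere in the support of $g$. The new point is to read
\eqref{eq:HJ} as a first order equation for the unknown function $g_K$, and to
prove a comparison principle for it.

Section~\ref{sec:back} fixes the notation. Section~\ref{sec:par} proves the
parallelogram identity and a companion inequality, and
Section~\ref{sec:der} deals with derivatives.
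Theorems~\ref{thm:main}--\ref{thm:sym} are proved in Section~\ref{sec:ret} and
Corollary~\ref{cor:random} in Section~\ref{sec:rand}. Section~\ref{sec:open}
lists what remains open.

\section{Notations and background material}\label{sec:back}

\subsection{Convex geometry}
Our general reference is \cite{Sch}. We write $\cK^2$ for the family of
compact convex subsets of $\R^2$, and $\cK^2_0$ for the \emph{convex bodies},
those with nonempty interior. The origin is $o$, and
$\det(x,y)=\ip{\cR x}{y}=-\ip{x}{\cR y}$. We use $h(K,\cdot)$ for the support
function, $F(K,u)$ for the face with outer normal $u$, and $N(K,p)$ for the
normal cone at $p$. An \emph{edge} is a one-dimensional face. The difference
body is $DK:=K-K$, and $w(K,u):=h(DK,u)$ for $u\in\R^2$. For $p,q\in K$,
\begin{equation}\label{eq:faces}
 p-q\in F(DK,u)\quad\Longleftrightarrow\quad
 p\in F(K,u)\ \text{ and }\ q\in F(K,-u).
\end{equation}

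Let $K$ be a convex body. The set $K_x$ is nonempty exactly when $x\in DK$,
and has interior points exactly when $x\in\intr DK$. Directly from the
definitions,
\begin{equation}\label{eq:diag}
 z\in D(K_x)\quad\Longrightarrow\quad x\pm z\in DK.
\end{equation}
Hence, if $x_0$ is an extreme point of $DK$, then $x_0$ is a difference of two
points of $K$ in only one way, and $\diam K_x\to0$ as $x\to x_0$ in $DK$. For
$x,x'\in DK$ and $0\le t\le1$ we have
$(1-t)K_x+tK_{x'}\subset K_{(1-t)x+tx'}$. This inclusion and the
Brunn--Minkowski inequality show that $\sqrt{g_K}$ is concave on $DK$. The
inclusion also shows that
\begin{equation}\label{eq:homoth}
 K_y\text{ contains a translate of }(1-O(|y|))K\quad\text{as }y\to o.
\end{equation}
The function $g_K$ is Lipschitz and vanishes outside $\intr DK$.

For $K\in\cK^2_0$ let $u_K$ be the outer unit normal, which is defined almost
everywhere on $\bd K$, and let $[p,q]_{\bd K}$ be the counterclockwise arc
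from $p$ to $q$. Then
\begin{equation}\label{eq:normal}
 \int_{[p,q]_{\bd K}}u_K\,ds=-\cR(q-p).
\end{equation}
The area measure $S_K$ is the image of arc length under $u_K$. For a segment
of length $l$ it has mass $l$ at each of the two unit normals. In the plane
$S_{K+M}=S_K+S_M$. By Minkowski's existence and uniqueness theorem,
$S_M\le S_K$ implies that $M$ is a \emph{summand} of $K$, that is, $K=M+M'$
for some $M'\in\cK^2$.

\subsection{Translation invariant valuations on $\cK^2$}
A \emph{valuation} is a map $\phi:\cK^2\to\R$ with $\phi(\emptyset)=0$ and
$\phi(K\cup M)+\phi(K\cap M)=\phi(K)+\phi(M)$ whenever $K\cup M$ is convex. By
results of Hadwiger and McMullen (see \cite{McM80} and
\cite[Sections~6.3 and~6.4]{Sch}), a continuous, translation invariant
valuation that vanishes on singletons has the form
\begin{equation}\label{eq:repr}
 \phi=\phi_1+\alpha\vol,\qquad \phi_1(K)=\int_{\Sph}f\,dS_K,
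\end{equation}
with $\alpha\in\R$ and $f$ continuous. In particular
$\phi_1(K+M)=\phi_1(K)+\phi_1(M)$ for nonempty $K,M$. If $\phi\ge0$, then
dilating the argument gives $\phi_1\ge0$ and $\alpha\ge0$. If
$\phi\in\Phi^2_+$, then in addition either $\alpha>0$ or $\phi_1$ is positive
on $\cK^2_0$, and the support of $g_{K,\phi}$ is $DK$ for each
$K\in\cK^2_0$.

Let $\phi\ne0$ be a monotone, translation invariant valuation that vanishes on
singletons. It is nonnegative, and it is continuous by
\cite[Theorem~8]{McM77}. If $\phi(M)>0$, then $\phi(\eps M)>0$ for all
$\eps>0$, by \eqref{eq:repr}. Every convex body contains a translate of some
$\eps M$, so $\phi\in\Phi^2_+$.

\section{Inscribed parallelograms and $\phi$-covariograms}\label{sec:par}

Let $K\in\cK^2_0$. We say that a pair of vectors $(x,y)$ is \emph{inscribed}
in $K$ if $\det(x,y)>0$ and there are points $p_1,\dots,p_4\in\bd K$ with
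\begin{equation}\label{eq:vertices}
 x=p_1-p_2=p_4-p_3,\qquad y=p_1-p_4=p_2-p_3.
\end{equation}
These points are the vertices of a parallelogram, in counterclockwise order.
If $(x,y)$ is inscribed in $K$, then so is $(y,-x)$. The bodies $K$ and $-K$
have the same inscribed pairs. For $x\in\intr DK\setminus\{o\}$ put
\[
 Y_K(x):=\{y : (x,y)\text{ is inscribed in }K\}.
\]
The next lemma collects familiar facts (compare \cite[Section~4]{AB15}), in a
form that allows $K$ to have edges parallel to $x$.

\begin{lemma}\label{lem:lens}
Let $K\in\cK^2_0$ and $x\in\intr DK\setminus\{o\}$, and let $\Sigma$ be the
smallest strip parallel to $x$ that contains $K_x$.
\begin{enumerate}[(I)]
\item The union of the chords of $K$ parallel to $x$ and of length at least
$|x|$ equals $K\cap\Sigma=K_x+[-x,o]$.
\item A translate of $[o,x]$ contained in $K$ has both endpoints in $\bd K$ if
and only if it lies in $\bd\Sigma$. Consequently
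$Y_K(x)=F(K_x,\cR x)-F(K_x,-\cR x)$. This set is nonempty, compact and convex,
and its elements $y$ satisfy $\det(x,y)=w(K_x,\cR x)$.
\item If $y\in Y_K(x)$ and $p_1,\dots,p_4$ are as in \eqref{eq:vertices}, then
$\bd K_x$ consists of the arcs $[p_4,p_1]_{\bd K}$ and
$[p_2,p_3]_{\bd K}+x$. In particular $K_x$ is a summand of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a line parallel to $x$ meets $K$ in $[p,q]$, where $q-p$ is a
nonnegative multiple of $x$. It meets $K_x$ in $[p+x,q]$ if $|q-p|\ge|x|$, and
misses $K_x$ otherwise. This gives (I). The chord length is a concave function
of the position of the line, and its maximum exceeds $|x|$. Hence the chords
in $\intr\Sigma$ are longer than $|x|$, and they meet $\bd K$ only at their
endpoints. A line bounding $\Sigma$ either supports $K$ or carries a chord of
length exactly $|x|$. This gives (II). Assertion (III) follows from (II) and
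the description of the sections of $K_x$.
\end{proof}

\begin{theorem}\label{thm:par}
Let $\phi\in\Phi^2_+$ have area coefficient $\alpha$, let $K\in\cK^2_0$ and
put $g=g_{K,\phi}$. Let $x\in\intr DK\setminus\{o\}$ and $y\in Y_K(x)$.
\begin{enumerate}[(I)]
\item If $y\in\intr DK$, then $g(x)+g(y)+\alpha\det(x,y)=g(o)$.
\item If $0<t<1$, then $g(x)+g(ty)+\alpha\det(x,ty)>g(o)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat (I) as the case $t=1$, so that always $ty\in\intr DK$. Take affine
coordinates $(\xi,\eta)$ in which $x=(1,0)$, $y=(0,1)$ and the inscribed
parallelogram is $\Pi=[0,1]^2$. The area element is $\Delta\,d\xi\,d\eta$,
where $\Delta=\det(x,y)$. If a point of $K$ had both coordinates outside
$[0,1]$, then a vertex of $\Pi$ would be interior to $K$. Thus
\begin{equation}\label{eq:cross}
 K\subset\{0\le\xi\le1\}\cup\{0\le\eta\le1\}.
\end{equation}
Let $\ell(\xi)$ be the length, in these coordinates, of the vertical chord of
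$K$ over $\xi$. Put $J=\{\ell\ge t\}$, an interval containing $[0,1]$. By
Lemma~\ref{lem:lens},
\[
 H:=K\cap\{0\le\eta\le1\}=K_x+[-x,o],\qquad
 W:=K\cap\{\xi\in J\}=K_{ty}+[-ty,o].
\]
Therefore, by \eqref{eq:repr},
\[
 \phi(H)=g(x)+\phi_1([o,x])+\alpha\Delta,\qquad
 \phi(W)=g(ty)+\phi_1([o,ty])+\alpha\Delta\,t|J|.
\]

Consider $Q=H\cap W$, which contains $\Pi$. Its vertical chord over
$\xi\in[0,1]$ has length $1$. By \eqref{eq:cross}, its vertical chord over
$\xi\in J\setminus[0,1]$ has length $\ell(\xi)\ge t$. So $Q$ has two
horizontal edges of length at least $1$ and two vertical edges of length at
least $t$. It follows that $Q=[o,x]+[o,ty]+M$ for some $M\in\cK^2$, and
\[
 \phi(Q)=\phi_1([o,x])+\phi_1([o,ty])+\phi_1(M)
 +\alpha\Delta\Bigl(1+\int_{J\setminus[0,1]}\ell\,d\xi\Bigr).
\]
By \eqref{eq:cross} we have $H\cup W=K$, hence
$g(o)+\phi(Q)=\phi(H)+\phi(W)$. Substituting the three expressions we get
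\begin{equation}\label{eq:defect}
 g(x)+g(ty)+\alpha t\Delta-g(o)
 =\phi_1(M)+\alpha\Delta\int_{J\setminus[0,1]}(\ell-t)\,d\xi.
\end{equation}

If $t=1$, then $J=[0,1]$ by Lemma~\ref{lem:lens}(II) applied to $y$. Then
$Q=\Pi$, the set $M$ is a point, and the right-hand side of \eqref{eq:defect}
vanishes.

Let $t<1$. Since $x\in\intr DK$, the domain of $\ell$ is longer than $[0,1]$.
As $\ell$ is concave and $\ell\ge1$ on $[0,1]$, we have $\ell>t$ on an interval
adjacent to $[0,1]$. So the integral in \eqref{eq:defect} is positive, and so
is the horizontal extent $|J|-1$ of $M$. Moreover $\Pi\subset Q$ implies that
$M$ contains a translate of $[o,(1-t)y]$. Hence $M$ is a convex body. Both
terms on the right-hand side of \eqref{eq:defect} are nonnegative, and at least
one is positive because $\phi\in\Phi^2_+$.
\end{proof}

\section{Derivatives of covariograms and of $\phi$-covariograms}\label{sec:der}

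We need Matheron's formula $\nabla g_K(x)=\cR y$ (see \cite{Ma86} and
\cite[Theorem~3.1]{AB09}) also where $g_K$ is not differentiable. We write
$g_K'(x;e)$ for the one-sided derivative at $x$ in the direction $e$.

\begin{lemma}\label{lem:grad}
Let $K\in\cK^2_0$ and $x\in\intr DK\setminus\{o\}$.
\begin{enumerate}[(I)]
\item For $y\in Y_K(x)$ and $x'\in DK$ we have
$2\sqrt{g_K(x)g_K(x')}\le 2g_K(x)+\ip{\cR y}{x'-x}$.
\item For $e\in\R^2$ we have $g_K'(x;e)=\min\{\ip{\cR y}{e}: y\in Y_K(x)\}$.
\item As $y\to o$ we have $g_K(y)=\vol(K)-w(K,\cR y)+o(|y|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minkowski's inequality for the mixed area gives
\[
 2\sqrt{g_K(x)g_K(x')}\le\int_{\bd K_x}h(K_{x'},u)\,ds,
\]
where $u$ is the outer unit normal of $K_x$. On the first arc in
Lemma~\ref{lem:lens}(III) the integrand is at most $h(K,u)=h(K_x,u)$. On the
second it is at most $h(K+x',u)=h(K_x,u)+\ip{x'-x}{u}$. The integral of
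$h(K_x,u)$ over $\bd K_x$ is $2g_K(x)$. By \eqref{eq:normal}, the integral of
$u$ over the second arc is $\cR y$. This proves (I).

By (I), the set $\cR Y_K(x)/(2\sqrt{g_K(x)})$ is contained in the
superdifferential of the concave function $\sqrt{g_K}$ at $x$. In particular
$\cR Y_K(x)=\{\nabla g_K(x)\}$ at points of differentiability. The
superdifferential at an interior point is the convex hull of the limits of
gradients at nearby points \cite[Theorem~25.6]{Ro}. If $x_k\to x$ and
$y_k\in Y_K(x_k)$, then $\det(x_k,y_k)=w(K_{x_k},\cR x_k)$ stays away from
zero, so every limit point of $(y_k)$ belongs to the convex set $Y_K(x)$. The
inclusion above is therefore an equality, and (II) follows.

Finally, $\vol(K)-g_K(y)$ is the integral, over the lines parallel to $y$, of
the minimum of $|y|$ and the chord length. It lies between $w(K_y,\cR y)$ and
$w(K,\cR y)$, so \eqref{eq:homoth} gives (III).
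\end{proof}

The second lemma describes $g_{K,\phi}$ at the origin. It is a limiting form
of the formula for radial derivatives in \cite[Theorem~4.2]{AB15}.

\begin{lemma}\label{lem:origin}
Let $\phi\in\Phi^2_+$ have area coefficient $\alpha$, let $K\in\cK^2_0$ and
put $g=g_{K,\phi}$. There is a function $\sigma:\Sph\to\R$ such that
\[
 \frac{g(o)-g(y_k)}{|y_k|}\to\sigma(u)\qquad\text{whenever}\quad
 y_k\to o\quad\text{and}\quad -\frac{\cR y_k}{|y_k|}\to u.
\]
It has the following properties.
\begin{enumerate}[(I)]
\item For each $u\in\Sph$ we have $\sigma(u)\ge\alpha w(K,u)$.
\item If $F(K,u)$ and $F(K,-u)$ are both edges, then
$\sigma(u)-\alpha w(K,u)=\phi([o,\cR u])$.
\item For each $x_0\in\bd DK$ there is $c\in\R^2$ such that
$\sigma(u)=\ip{c}{u}$ for all $u\in N(DK,x_0)\cap\Sph$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be as in \eqref{eq:repr}. The two one-sided outer unit normals at a
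point $p\in\bd K$ are equal or linearly independent. So we can choose
$e(p)\in\R^2$ such that $f$ and $\ip{e(p)}{\cdot}$ agree at both of them. Put
$\tilde f(u):=\ip{e(p)}{u}$ for $p\in F(K,u)$. This is well defined: if
$F(K,u)$ is an edge, every choice of $p$ gives $\tilde f(u)=f(u)$.

Choose inscribed pairs $(x_k,y_k)$ with vertices as in \eqref{eq:vertices},
and put $\gamma_k^+=[p_4,p_1]_{\bd K}$ and $\gamma_k^-=[p_2,p_3]_{\bd K}$.
Lemma~\ref{lem:lens}(III), applied to $(y_k,-x_k)$, gives
\[
 \phi_1(K)-\phi_1(K_{y_k})=\int_{\gamma_k^+\cup\gamma_k^-}f(u_K)\,ds.
\]
This quantity is nonnegative, because $K_{y_k}$ is a summand of $K$. The same
formula for the Euclidean perimeter, together with \eqref{eq:homoth}, shows
that $\gamma_k^\pm$ have length $O(|y_k|)$.

Consider a subsequence along which $\gamma_k^+$ shrinks to a point $p$. The
normals along $\gamma_k^+$ then approach, uniformly, the set of one-sided
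normals at $p$. By \eqref{eq:normal} it follows that $u\in N(K,p)$ and that
\[
 \int_{\gamma_k^+}f(u_K)\,ds=\ip{e(p)}{-\cR y_k}+o(|y_k|)
 =|y_k|\tilde f(u)+o(|y_k|).
\]
The result does not depend on the subsequence, and $\gamma_k^-$ is treated in
the same way. With Lemma~\ref{lem:grad}(III) we obtain the limit
\[
 \sigma(u)=\tilde f(u)+\tilde f(-u)+\alpha w(K,u),
\]
as well as (I) and (II). For (III) write $x_0=p-q$ with $p,q\in K$. By
\eqref{eq:faces} we may take $c=e(p)-e(q)+\alpha x_0$.
\end{proof}

\section{Retrieval results}\label{sec:ret}

The proof of Theorem~\ref{thm:red} has two steps. The first,
Proposition~\ref{prop:comp}, is the comparison principle for \eqref{eq:HJ}. We
multiply one of the two solutions by a constant close to $1$, a standard
device for equations of eikonal type; see Ishii \cite{Is}. This step alone
settles the case $\phi=\psi$.

The second step, Proposition~\ref{prop:alpha}, shows that $g_{K,\phi}$
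determines $\alpha$, the only other datum in \eqref{eq:HJ}. A larger $\alpha$
forces a steeper solution near $\bd DK$. But \eqref{eq:diag} bounds the slope
of a covariogram in terms of $DK$, and the bound is attained when a diagonal of
the inscribed parallelogram is a longest chord in its direction. Such
parallelograms also play a role in \cite[Section~4]{AB09}. We find arbitrarily
thin ones and derive a contradiction at their limit. If the limit is a corner
of $DK$ we pass to covariograms of pairs of cones, which were studied by
Bianchi \cite{Bi09}.

\subsection{Valuations with the same area coefficient}

\begin{proposition}\label{prop:comp}
Let $\phi,\psi\in\Phi^2_+$ have the same area coefficient $\alpha$, and let
$K,L\in\cK^2_0$ satisfy $g_{K,\phi}=g_{L,\psi}$. Then $g_K=g_L$.
\end{proposition}

\begin{proof}
Put $g=g_{K,\phi}=g_{L,\psi}$. Comparing supports gives $DK=DL$. Suppose that
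$g_K>g_L$ at some point. For a suitable $\lambda>1$ the function
$g_K-\lambda g_L$ then has a positive maximum, attained at some
$x\in\intr DK$. By Lemma~\ref{lem:grad}(III), its derivative at $o$ in a
direction $e\ne o$ is $(\lambda-1)w(K,\cR e)>0$. Hence $x\ne o$.

At the maximum point, $g_K'(x;e)\le\lambda g_L'(x;e)$ for all $e$. By
Lemma~\ref{lem:grad}(II) and the convexity of $Y_K(x)$, this means that
\[
 \lambda Y_L(x)\subset Y_K(x).
\]
Take $y\in Y_L(x)$. Since $\lambda y\in DK$, we have $y\in\intr DL$.
Theorem~\ref{thm:par}(I), applied to $L$ and $\psi$, gives
\[
 g(x)+g(y)+\alpha\det(x,y)=g(o).
\]
Theorem~\ref{thm:par}(II), applied to $K$, $\phi$, the pair $(x,\lambda y)$
and $t=1/\lambda$, says that the left-hand side is larger than $g(o)$. This
contradiction proves $g_K\le g_L$. The reverse inequality follows by symmetry.
\end{proof}

\subsection{Determination of the area coefficient
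(Theorems~\ref{thm:main} and~\ref{thm:red})}

\begin{proposition}\label{prop:alpha}
Let $\phi,\psi\in\Phi^2_+$ have area coefficients $\alpha$ and $\beta$, and
let $K,L\in\cK^2_0$ satisfy $g_{K,\phi}=g_{L,\psi}$. Then $\alpha=\beta$.
\end{proposition}

\begin{proof}
Suppose that $\alpha>\beta$. Put $g=g_{K,\phi}=g_{L,\psi}$. Again $DK=DL$, and
we write $w(u)$ for the common width function. The function $\sigma$ of
Lemma~\ref{lem:origin} depends only on $g$, so it is the same for $(K,\phi)$
and $(L,\psi)$. By Lemma~\ref{lem:origin}(I),
\begin{equation}\label{eq:gap}
 0\le\sigma(u)-\alpha w(u)<\sigma(u)-\beta w(u)\qquad\text{for all }u\in\Sph.
\end{equation}

\begin{claim}\label{cl:edges}
The body $L$ has no pair of parallel edges.
\end{claim}

\begin{proof}
Suppose that $F(L,u)$ and $F(L,-u)$ are edges. Let $x\in F(DL,u)$ be at a
small distance $\eps>0$ from an endpoint of this edge. Then
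$L_x=F(L,u)\cap(F(L,-u)+x)$ is a segment of length $\eps$, and
Lemma~\ref{lem:origin}(II) gives $g(x)=\eps(\sigma(u)-\beta w(u))$. If
$F(K,u)$ and $F(K,-u)$ are both edges, the same argument gives
$g(x)=\eps(\sigma(u)-\alpha w(u))$. Otherwise $K_x$ is a point and $g(x)=0$.
Both alternatives contradict \eqref{eq:gap}.
\end{proof}

\begin{claim}\label{cl:touch}
There are an extreme point $x_0$ of $DL$, points
$x_k\in\intr DL\setminus\{o\}$ converging to $x_0$, and vectors
$y_k\in Y_L(x_k)$ such that $x_k+y_k\in\bd DL$.
\end{claim}

\begin{proof}
Let $\eps>0$ be so small that $\eps\Sph\subset\intr DL$. Let $\cP$ be the set
of quadruples $(p_1,\dots,p_4)$ that correspond, as in \eqref{eq:vertices}, to
pairs $(x,y)$ inscribed in $L$ with $|y|=\eps$. Apply
Lemma~\ref{lem:lens}(II) to $y$. It shows that $\det(x,y)$ stays away from
zero on $\cP$, so that $\cP$ is compact. It also shows that the map
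$\cP\to\eps\Sph$ given by $y$ is onto and has convex fibers. Hence $\cP$ is
connected.

The longest chords of $L$ in a given direction are those whose difference
vector lies in $\bd DL$. For $i=2,4$ let $\cP_i$ consist of the quadruples for
which some longest chord parallel to $[p_1,p_3]$ lies in the closed half-plane
that is bounded by the line through $p_1,p_3$ and contains $p_i$. These two
sets are closed and cover $\cP$. They are exchanged by the map
$(p_1,p_2,p_3,p_4)\mapsto(p_3,p_4,p_1,p_2)$, so both are nonempty. Thus they
have a common element. For this element, concavity of the chord length shows
that $[p_1,p_3]$ is itself a longest chord. That is,
$x+y=p_1-p_3\in\bd DL$.

Letting $\eps\to0$ we obtain inscribed pairs $(x_k,y_k)$ with
$x_k+y_k\in\bd DL$, $y_k\to o$ and $x_k\to x_0\in\bd DL$. If $x_k$ were in
$F(DL,u)$ for some $u$, then \eqref{eq:faces} would give
$p_1,p_4\in F(L,u)$ and $p_2,p_3\in F(L,-u)$, contrary to
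Claim~\ref{cl:edges}. So $x_k\in\intr DL$.

Suppose that $x_0$ lies in the relative interior of an edge $F(DL,u)$. By
Claim~\ref{cl:edges}, and after replacing $L$ by $-L$ if necessary,
$F(L,-u)$ is a point $q$. For large $k$ we have $x_k+y_k\in F(DL,u)$, and so
$p_3=q$. The points $p_4=x_k+q$ of $\bd L$ converge to $x_0+q$, which lies in
the relative interior of $F(L,u)$. Hence $p_4\in F(L,u)$ and $x_k\in\bd DL$
for large $k$, a contradiction. So $x_0$ is extreme.
\end{proof}

We fix $x_0$, $x_k$, $y_k$ and put $N=N(DK,x_0)$. Let $u_k$ be an outer unit
normal of $DK$ at $x_k+y_k$. All limit points of $(u_k)$ belong to $N$. With
$c$ as in Lemma~\ref{lem:origin}(III), put $a=c-\alpha x_0$ and
$b=c-\beta x_0$. Since $w(u)=\ip{x_0}{u}$ on $N$, \eqref{eq:gap} becomes
\begin{equation}\label{eq:ab}
 0\le\ip{a}{u}<\ip{b}{u}\qquad\text{for all }u\in N\setminus\{o\}.
\end{equation}

\begin{claim}\label{cl:asym}
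Let $x\to x_0$ in $\intr DK$, and let $\nu\in-\cR Y_K(x)$ and
$\nu'\in-\cR Y_L(x)$. Then all limit points of $\nu/|\nu|$ and of
$\nu'/|\nu'|$ belong to $N$, and
\begin{equation}\label{eq:asym}
 \ip{a}{\nu}-\ip{b}{\nu'}=o(|\nu|+|\nu'|).
\end{equation}
\end{claim}

\begin{proof}
Write $\nu=-\cR y$. Since $x_0$ is extreme and $y\in D(K_x)$, we have
$y\to o$. Consider a sequence along which $\nu/|\nu|\to u$.
Lemma~\ref{lem:lens}(II), applied to $y$, gives
$\ip{x}{\nu}=\det(x,y)=w(K_y,\nu)$. Dividing by $|\nu|$ and passing to the
limit we get $\ip{x_0}{u}=w(u)$, that is, $u\in N$. By
Theorem~\ref{thm:par}(I) and Lemma~\ref{lem:origin},
\[
 \frac{g(x)}{|\nu|}=\frac{g(o)-g(y)}{|y|}-\alpha\frac{\ip{x}{\nu}}{|\nu|}
 \longrightarrow\sigma(u)-\alpha\ip{x_0}{u}=\ip{a}{u}.
\]
Thus $g(x)=\ip{a}{\nu}+o(|\nu|)$. The same argument for $L$ and $\psi$ gives
$g(x)=\ip{b}{\nu'}+o(|\nu'|)$.
\end{proof}

\begin{claim}\label{cl:smooth}
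The cone $N$ is not a ray.
\end{claim}

\begin{proof}
Suppose that $N$ is spanned by the unit vector $u_0$, and put
$\kappa=\ip{a}{u_0}/\ip{b}{u_0}\in[0,1)$. By Claim~\ref{cl:asym} the
directions of $\nu$ and $\nu'$ tend to $u_0$, and $|\nu'|/|\nu|\to\kappa$.
Hence $\ip{x}{\nu'}/\ip{x}{\nu}\to\kappa$. By Lemma~\ref{lem:grad}(II), this
is the ratio of the radial derivatives of $g_L$ and $g_K$ at $x$. Both
functions vanish outside $\intr DK$, so integration along rays from $\bd DK$
gives
\begin{equation}\label{eq:ratio}
 g_L(x)=(\kappa+o(1))\,g_K(x)\qquad\text{as }x\to x_0.
\end{equation}

Put $m_k=g_L(x_k)>0$ and $\delta_k=\ip{y_k}{u_k}=w(u_k)-\ip{x_k}{u_k}>0$, and
let
\[
 x_k(s)=x_k-s\,\frac{m_k}{\delta_k}\,\cR u_k,\qquad 0\le s\le2.
\]
The set $L_{x_k}$ lies in a strip of width $\delta_k$ orthogonal to $u_k$.
Hence $m_k/\delta_k\le\diam L_{x_k}\to0$, and $x_k(s)\to x_0$. Likewise all
the sets $K_{x_k(s)}$ lie in one strip of width $\delta_k$ orthogonal to
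$u_k$. By Fubini's theorem, $s\mapsto g_K(x_k(s))$ is therefore Lipschitz with
constant $m_k$. On the other hand Lemma~\ref{lem:grad}(I), applied to $L$ and
$y_k$, gives
\[
 g_L(x_k(s))\le(1-s/2)^2m_k,
\]
an inequality that is trivial if $x_k(s)\notin DL$. In particular
$x_k(2)\notin\intr DK$, and so $g_K(x_k(s))\le2m_k$ for all $s$. For fixed
$s\in(0,2)$, \eqref{eq:ratio} now yields
\begin{align*}
 (s-s^2/4)\,m_k&\le g_L(x_k)-g_L(x_k(s))\\
 &=\kappa\bigl(g_K(x_k)-g_K(x_k(s))\bigr)+o(m_k)\le\kappa s\,m_k+o(m_k).
\end{align*}
Thus $1-s/4\le\kappa$ for all $s\in(0,2)$, which contradicts $\kappa<1$.
\end{proof}

So $x_0$ is a corner of $DK$, and the closed cone $C$ generated by $DK-x_0$
contains no line. Write $x_0=p-q=p'-q'$ with $p,q\in K$ and $p',q'\in L$. Let
$C_1,C_2,C_1',C_2'$ be the closed cones generated by $K-p$, $q-K$, $L-p'$ and
$q'-L$, respectively. Then $C=C_1+C_2=C_1'+C_2'$, and all four cones contain
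$-x_0$.

\begin{claim}\label{cl:nested}
Neither $C_1'\setminus\{o\}$ nor $C_2'\setminus\{o\}$ is contained in
$\intr C$.
\end{claim}

\begin{proof}
Replacing $L$ by $-L$ exchanges the two cones and preserves the inscribed
pairs, so it suffices to consider $C_2'$. If
$C_2'\setminus\{o\}\subset\intr C$, then by polarity
$N\setminus\{o\}\subset-\intr N(L,q')$. Thus $F(L,-u_k)=\{q'\}$ for large $k$.
By \eqref{eq:faces}, the vertex $p_3$ of the parallelogram with sides
$x_k,y_k$ is $q'$. Hence $-y_k=q'-p_2\in C_2'$, and every limit point of
$-y_k/|y_k|$ lies in $\intr C$. By Claim~\ref{cl:asym}, such a limit point is
orthogonal to a nonzero vector of $N$. This is impossible, because $N$ is the
polar cone of $C$.
\end{proof}

We can now conclude. We have $g_K(x_0+z)=(\chf_{K-p}*\chf_{q-K})(z)$. As
$\eps\downarrow0$, the functions $\eps^{-2}g_K(x_0+\eps z)$ therefore increase
to $G_K:=\chf_{C_1}*\chf_{C_2}$. In the same way $L$ gives
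$G_L:=\chf_{C_1'}*\chf_{C_2'}$. Since $DK\subset x_0+C$, it follows from
\eqref{eq:diag} that $|\nu|+|\nu'|=O(|x-x_0|)$ in Claim~\ref{cl:asym}.
Moreover $\nu=-\nabla g_K(x)$ and $\nu'=-\nabla g_L(x)$ almost everywhere in
$DK$, and both gradients vanish outside $DK$. So \eqref{eq:asym} gives, in the
limit, the equality of distributions $\partial_aG_K=\partial_bG_L$. The
functions $G_K$ and $G_L$ are supported in $C$ and grow at most quadratically.
Their Laplace transforms $\widehat G(u)=\int e^{\ip{u}{z}}G(z)\,dz$ thus exist
for $u\in\intr N$, and satisfy
\begin{equation}\label{eq:laplace}
 \ip{a}{u}\,\widehat G_K(u)=\ip{b}{u}\,\widehat G_L(u).
\end{equation}

Take area preserving linear coordinates $(z_1,z_2)$ in which $C$ is the
positive quadrant. For $s>0$ define $u(s)\in\intr N$ by
$\ip{u(s)}{z}=-z_1-sz_2$. The lower boundary rays of $C_1$ and $C_2$ are
spanned, in some order, by $(1,0)$ and $(1,\lambda)$. Their upper boundary rays
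are spanned, in some order, by $(0,1)$ and $(\mu,1)$. Here $\lambda,\mu\ge0$,
and $\lambda\mu\le1$ because the two cones have a common ray. The
characteristic function of the cone spanned by $v_1,v_2$ has Laplace transform
$|\det(v_1,v_2)|/(\ip{u}{v_1}\ip{u}{v_2})$. Hence
\[
 \widehat G_K(u(s))=\frac{\theta}{s(1+\lambda s)(\mu+s)},
\]
where $\theta=1-\lambda\mu$ if one of $C_1\setminus\{o\}$ and
$C_2\setminus\{o\}$ is contained in $\intr C$, and $\theta=1$ otherwise. The
same formula holds for $L$ with parameters $\lambda',\mu',\theta'$, and
$\theta'=1$ by Claim~\ref{cl:nested}. So \eqref{eq:laplace} reads
\begin{equation}\label{eq:rational}
 \frac{(1+\lambda s)(\mu+s)}{(1+\lambda's)(\mu'+s)}
 =\theta\,\frac{\ip{a}{u(s)}}{\ip{b}{u(s)}}\qquad\text{for all }s>0.
\end{equation}
By \eqref{eq:ab} and the compactness of $N\cap\Sph$, the supremum of the
right-hand side is less than $1$. Letting $s\to0$ we deduce $\mu<\mu'$, and
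letting $s\to\infty$ we deduce $\lambda<\lambda'$. The denominator on the left
is thus a quadratic polynomial. Since $\lambda'\mu'\le1$, its roots lie in the
interval $[-1/\lambda',-\mu']$, where the numerator does not vanish. As a
rational function of $s$, the left-hand side of \eqref{eq:rational} has
therefore two finite poles, counted with multiplicity. The right-hand side has
at most one.

This contradiction excludes $\alpha>\beta$. By symmetry, $\alpha=\beta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:red}]
Propositions~\ref{prop:alpha} and~\ref{prop:comp} give
Theorem~\ref{thm:red}. Theorem~\ref{thm:main} then follows from
\cite[Theorem~1.1]{AB09}.
\end{proof}

\subsection{Examples of nondetermination (Theorem~\ref{thm:sharp})}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By homogeneity it suffices to find $K\in\cK^2_0$ with $g_{K,\phi}=0$.

Suppose first that $\phi$ does not change sign, say $\phi\ge0$. Then
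$\phi(K)=0$ for some $K\in\cK^2_0$. Each nonempty $K_x$ is a summand of $K$.
For $x\in\intr DK\setminus\{o\}$ this is Lemma~\ref{lem:lens}(III). For
$x\in F(DK,u)$ it holds because $K_x=F(K,u)\cap(F(K,-u)+x)$. Hence
$0\le\phi(K_x)\le\phi(K)=0$.

Suppose now that $\phi$ takes both signs. By continuity it does so on
polygons. Every convex polygon is a Minkowski sum of triangles and segments,
and segments are limits of triangles, so $\phi$ takes both signs on triangles.
The space of triangles is connected, hence $\phi(K)=0$ for some triangle $K$.
Each $K_x$ is empty, a point or a positive homothet of $K$, and so
$g_{K,\phi}=0$.
\end{proof}

\subsection{Centrally symmetric bodies in any dimension
(Theorem~\ref{thm:sym})}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We may assume $K=-K$. Comparing supports gives $DL=2K$. By \eqref{eq:diag},
which holds in every dimension,
\begin{equation}\label{eq:incl}
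 \tfrac12D(L_x)\subset K_x-\tfrac12x\qquad\text{for all }x\in DK.
\end{equation}
The concavity of $V_j^{1/j}$ under Minkowski addition
\cite[Section~7.4]{Sch} gives
\[
 V_j(L_x)\le V_j\bigl(\tfrac12D(L_x)\bigr)\le V_j(K_x)=V_j(L_x).
\]
As $V_j$ is strictly monotone on convex bodies, \eqref{eq:incl} is an equality
for $x\in\intr DK$. It is an equality for $x\in\bd DK$ as well, since
$K_{tx}$ and $L_{tx}$ decrease to $K_x$ and $L_x$ as $t\uparrow1$.

If $v$ is an extreme point of $K$, then $2v$ is an extreme point of $DL$. So
there is exactly one point $m(v)$ with $m(v)\pm v\in L$. Let $v'$ be another
extreme point of $K$ and put $x=v-v'$. Then $v\in K_x$, and the equality in
\eqref{eq:incl} provides $p,q\in L_x$ with $p-q=v+v'$. For $m=(p+q-x)/2$, the
points $m\pm v$ and $m\pm v'$ are $p$, $q-x$, $p-x$ and $q$, all of which
belong to $L$. Hence $m(v)=m=m(v')$. Thus $m(v)$ does not depend on $v$, and
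$m+K\subset L$. The two bodies have the same widths, so they coincide.
\end{proof}

\section{Random variables associated to $\phi$-covariograms}\label{sec:rand}

Let $\phi\in\Phi^2_+$. The function $g_{K,\phi}$ vanishes outside $DK$ and is
positive and continuous in $\intr DK$. Its values on $\bd DK$ are radial
limits, since $K_{tx}$ decreases to $K_x$ as $t\uparrow1$. Hence
Theorem~\ref{thm:main} remains true if $g_{K,\phi}=g_{L,\psi}$ is only assumed
almost everywhere.

\begin{proof}[Proof of Corollary~\ref{cor:random}]
We argue as in \cite[Section~6]{AB15}. Let $\per_B$ be the perimeter in the
given seminorm, and put $\phi=\per_B/\per_B(K)\in\Phi^2_+$. Let $u\in\Sph$ be
parallel to no edge of $K$; this excludes only countably many directions. Let
$r>0$ and $ru\in\intr DK$. By Lemma~\ref{lem:lens} with $x=ru$, the chord has
length at least $r$ exactly when the random point lies in
$[p_4,p_1]_{\bd K}\cup[p_2,p_3]_{\bd K}$. The probability of this event is
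$g_{K,\phi}(ru)$. If $ru\notin DK$, both the probability and $g_{K,\phi}(ru)$
vanish. So the distributions determine $g_{K,\phi}$ almost everywhere, and
Theorem~\ref{thm:main} applies.
\end{proof}

The same reasoning applies to the random variable $\Sigma(X-Z)$ of
\cite[Theorem~6.2]{AB15}, whose density is shown there to be $g_{K,\phi}$ for
some $\phi\in\Phi^2\setminus\{0\}$. Its distribution therefore determines
every planar convex body up to translations and reflections, without knowledge
of the parameters in its definition.

\section{Open questions}\label{sec:open}

\begin{enumerate}[(1)]
\item Consider continuous, translation invariant valuations on $\cK^2$ that
vanish on singletons. Theorems~\ref{thm:main} and~\ref{thm:sharp} leave
undecided only those for which $\alpha\ne0$ and $\phi$ takes both signs. Does
the $\phi$-covariogram problem have a positive answer for them?
\item Is every convex body in $\R^3$ determined by $g_{K,V_1}$, or by
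$g_{K,V_2}$? In view of \cite{LLSY} it would suffice to recover $g_K$ from
these functions, but we know no analogue of Theorem~\ref{thm:par} in $\R^3$.
For $n\ge4$ there are counterexamples \cite[Section~5.4]{AB15}.
\end{enumerate}

\end{document}
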